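\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Riem}{\mathrm{Riem}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{COSMOLOGICAL PERFECT FLUIDS IN HIGHER-CURVATURE GRAVITY: A CLASSIFICATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Generalized Robertson-Walker (GRW) space-times with harmonic Weyl tensor are known to be perfect fluids in $f(R)$ gravity. We determine how far this property extends. It holds for every Lagrangian built from the Ricci tensor and its covariant derivatives. Conversely, any smooth parity-even Lagrangian with the property, of any derivative order, has on these space-times the field equations of a Ricci Lagrangian. The only exception is a dust term, proportional to the squared Weyl tensor, in five dimensions. For $f(\mathrm{Riemann})$ gravity we find all the Lagrangians with the property.
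\end{abstract}

\noindent\emph{Keywords:} cosmology; extended theories of gravity; perfect fluids; generalized Robertson-Walker space-times; Lovelock invariants.

\section{Introduction}
The source of a cosmological model is usually taken to be a perfect fluid,
\begin{equation}\label{pf}
T_{ab}=\mu\,u_au_b+p\,h_{ab},\qquad h_{ab}=g_{ab}+u_au_b ,
\end{equation}
with a unit time-like velocity $u$. Once curvature corrections are added to the Hilbert-Einstein action, a metric that had such a source may cease to have one. It is therefore useful to know which corrections preserve the form \eqref{pf}.

Consider in dimension $n$ the action
\[
S=\frac1{2\kappa}\int d^nx\sqrt{-g}\,L(\Riem,\nabla\Riem,\dots,\nabla^s\Riem)+S_m .
\]
By a \emph{Lagrangian} we mean a smooth function $L$ of the orthonormal components of these tensors, defined for all their values and invariant under the full Lorentz group. The field equations are $E_{ab}(L)=\kappa T_{ab}$, where
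\[
\delta\!\int\!\sqrt{-g}\,L=-\!\int\!\sqrt{-g}\,E^{ab}(L)\,\delta g_{ab},\qquad \nabla^aE_{ab}(L)=0 .
\]

Capozziello, Mantica and Molinari \cite{CMM1} showed that a generalized Robertson-Walker (GRW) space-time with harmonic Weyl tensor, $\nabla^dC_{abcd}=0$, is a perfect fluid in every $f(R)$ theory. They later extended this to $F(R,\Box R,\dots,\Box^kR)$ \cite{CMM3}. For quadratic gravity \cite{CMM1} and $f(R,\mathcal G)$ gravity \cite{CMM2}, where $\mathcal G$ is the Gauss-Bonnet scalar, they assumed the Robertson-Walker (RW) metric, and in \cite{CMM2} they proposed to classify the perfect fluids of geometric origin.

G\"urses and Heydarzade \cite{GH} proved that the RW metric is a perfect fluid in every theory. Dalk{\i}rmaz and Heydarzade \cite{DH} extended this to tensors of any rank, and noted that their symmetry method does not reach GRW space-times. In the related setting of static black holes, Hervik and Ortaggio \cite{HO} kept all theories and restricted the fibre to be isotropy-irreducible. Here we keep all the space-times of \cite{CMM1} and solve the following problem:

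\smallskip\noindent
\emph{For which Lagrangians is every GRW space-time with harmonic Weyl tensor a perfect fluid?}
\smallskip

For $n=4$ these space-times are RW, and the answer is given by \cite{GH}. For $n\ge5$ we show that every Lagrangian built from the Ricci tensor and its derivatives has the property (Theorem \ref{T1}). At no derivative order does another Lagrangian with the property give different equations on these space-times, except for one dust term in $n=5$ (Theorem \ref{T2}). When $L$ depends on the Riemann tensor alone, we obtain all solutions (Theorem \ref{T3}).

Section 2 treats the Ricci Lagrangians, and Section 3 gives two lemmas on Einstein metrics. The converse theorems are proved in Sections 4 and 5. Section 6 applies them to familiar theories, and Section 7 contains the conclusions.

The signature is $(-,+,\dots,+)$, we put $d=n-1$, and a dot is $\partial_t$. Indices $i,j,\dots$ are spatial and $D$ is the spatial covariant derivative. The tensor $\nabla^s\Riem$ has \emph{weight} $s+2$. The Lovelock scalars \cite{Lov} are
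\[
\mathcal L_r=2^{-r}\delta^{a_1\dots a_{2r}}_{b_1\dots b_{2r}}R^{b_1b_2}{}_{a_1a_2}\cdots R^{b_{2r-1}b_{2r}}{}_{a_{2r-1}a_{2r}} .
\]
Thus $\mathcal L_2=\mathcal G$, and for even $n$ the Euler density $\mathcal L_{n/2}$ has $E=0$.

\section{Generalized Robertson-Walker space-times and Ricci Lagrangians}
A GRW space-time has metric $-dt^2+q(t)^2g^*$, where $g^*$ is a Riemannian metric on a $d$-dimensional fibre, which need not be complete. Its Weyl tensor is harmonic if and only if the fibre is Einstein, $\Ric^*=(d-1)k\,g^*$ \cite{MM}. We then call the space-time \emph{harmonic}. Put
\[
u=\partial_t,\qquad H=\dot q/q,\qquad x=\ddot q/q,\qquad y=H^2+k/q^2 .
\]
In an orthonormal frame with $e_0=u$ the curvature is
\begin{equation}\label{curv}
R_{0i0j}=-x\delta_{ij},\quad R_{0ijk}=0,\quad R_{ijkl}=W_{ijkl}+y(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}).
\end{equation}
Here $W=W^*/q^2$ is the Weyl tensor of the time slice. Extended by zero, it is the Weyl tensor $C$ of the space-time, which is RW when $W=0$. We have
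\begin{equation}\label{evol}
\dot H=x-H^2,\qquad \dot y=2H(x-y),\qquad \dot W=-2HW .
\end{equation}

We call $L$ \emph{perfect} if $E(L)$ has the form \eqref{pf}, with $u=\partial_t$, on every harmonic GRW space-time. A \emph{Ricci Lagrangian} is one that depends only on $\Ric,\nabla\Ric,\dots$ The first theorem contains the results of \cite{CMM1,CMM3} on $f(R)$ and $F(R,\dots,\Box^kR)$. Its proof adapts the closure arguments of \cite{CMM3,GH}.

\begin{theorem}\label{T1}
Every Ricci Lagrangian $F$ is perfect. Its energy density and pressure are those of the RW space-time with the same $q$ and $k$.
\end{theorem}
\begin{proof}
The variations of the Christoffel symbols and of $\Ric$ are combinations of covariant derivatives of $\delta g$, with coefficients built from $g$. Hence $\delta(\nabla^j\Ric)$ is a combination of derivatives of $\delta g$ whose coefficients contain only $g$, $\Ric$ and derivatives of $\Ric$. Integration by parts requires no commutation of derivatives. So $E(F)$ is a function of $g,\Ric,\nabla\Ric,\dots$ alone.

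By \eqref{curv},
\[
R_{ab}=[x+(d-1)y]g_{ab}+(d-1)(y-x)u_au_b .
\]
Since $\nabla_au_b=Hh_{ab}$ and $\nabla_a\phi(t)=-\dot\phi\,u_a$, each $\nabla^j\Ric$ is a sum of products of $g$ and $u$, with coefficients determined by $q$ and $k$. Its frame components are therefore $O(d)$-invariant and equal to those of the RW metric. The same follows for $E(F)$, and an $O(d)$-invariant symmetric tensor has the form \eqref{pf}.
\end{proof}

For any $L$, let $L^{\Ric}$ be the Ricci Lagrangian obtained by replacing $\Riem$ with $\Riem-C$ in every argument, and let
\[
L'=L-L^{\Ric}.
\]
By Theorem \ref{T1}, $L$ is perfect if and only if $L'$ is.

\begin{proposition}\label{PRW}
On a RW space-time, $E(L')=0$.
\end{proposition}
\begin{proof}
$L'$ vanishes when all the $\nabla^jC$ vanish. Its first variation at a RW metric is thus linear in the tensors $\nabla^j\delta C$. After integration by parts it equals $Y^{abcd}\delta C_{abcd}$, with $Y$ an $O(d)$-invariant tensor that can be taken to have the Weyl symmetries. An $O(d)$-invariant curvature tensor has the form \eqref{curv} with $W=0$, so it has no Weyl part. Hence $Y=0$.
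\end{proof}

\begin{example}\label{EGB}
For $L=\mathcal G$ we have $L'=C^2=C_{abcd}C^{abcd}$, and
\[
E_{ab}(\mathcal G)=2(RR_{ab}-2R_{ac}R_b{}^c-2R_{acbd}R^{cd}+R_{acde}R_b{}^{cde})-\tfrac12\mathcal G g_{ab}.
\]
Insert \eqref{curv}. The terms linear in $W$ vanish because $W$ is trace-free. The terms without $W$ equal $E(\mathcal G^{\Ric})$, by Theorem \ref{T1} and Proposition \ref{PRW}. So on a harmonic GRW space-time
\begin{equation}\label{EC2}
E_{ab}(C^2)=2C_{acde}C_b{}^{cde}-\tfrac12C^2g_{ab}.
\end{equation}
For $n=5$ the four-dimensional identity $W_{iklm}W_j{}^{klm}=\frac14|W|^2\delta_{ij}$ gives $E_{ab}(C^2)=\frac12C^2u_au_b$. Thus $\mathcal G$ is perfect in five dimensions, and it contributes a dust.
\end{example}

\section{Curvature invariants of Einstein metrics}
The converse theorems rest on the freedom left in the curvature by the Einstein condition. In dimension $m\ge4$, let $V_s$ be the space of totally trace-free tensors with the symmetries of the $s$-th derivative of a linearized Weyl tensor, that is, with Young diagram $(s+2,2)$. So $V_0$ is the space of Weyl tensors. An \emph{isotropic plane} is a bivector $\omega=\xi\wedge\eta\ne0$ in $\mathbb C^m$ with $\xi\cdot\xi=\xi\cdot\eta=\eta\cdot\eta=0$. We write $\xi^s\omega^2$ for $\xi^{\otimes s}\otimes\omega\otimes\omega\in V_s\otimes\mathbb C$. These are the usual plane-wave tensors of linearized gravity.

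\begin{lemma}\label{Ljets}
\emph{(a)} The tensors $\xi^s\omega^2$ span $V_s\otimes\mathbb C$.

\emph{(b)} For an Einstein metric of any signature with constant $k$,
\[
D^sW=v_s+\Phi_s(k,v_0,\dots,v_{s-2}),\qquad v_s\in V_s .
\]
The $\Phi_s$ are equivariant polynomials of weight $s+2$. They vanish at $v=0$ and are at least quadratic in $v$ when $k=0$. All values of $(k,v_0,\dots,v_N)$ occur at a point of some Riemannian Einstein metric.

\emph{(c)} Let $r\ge2$. If $m\ge5$ and $2r\le m$, then $r$ generic isotropic planes span a non-degenerate subspace of dimension $2r$. If $m\le 2r+1$, they span a subspace of codimension at most one.
\end{lemma}
\begin{proof}
(a) The span is non-zero and $O(m)$-invariant, and $V_s\otimes\mathbb C$ is irreducible \cite{Weyl}.

(b) The Bianchi identity, the vanishing of traces and the Ricci identity form a linear system for $D^sW$. Its homogeneous solutions are $V_s$. Its source consists of products of the curvature with $W$, and their derivatives up to order $s-2$. This gives the formula, with $v_s$ the projection of $D^sW$ on $V_s$.

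For existence we use the formal integrability of Einstein's equations \cite{Gas}: a metric that satisfies them up to $O(|z|^{s+1})$ at $z=0$ has there the same $(s+2)$-jet as an analytic Einstein metric. To an Einstein metric in normal coordinates $z$, add a real combination of the real and imaginary parts of tensors $(\xi\cdot z)^{s+2}\eta\otimes\eta$. These are harmonic, trace-free and divergence-free, so the equations still hold up to $O(|z|^{s+1})$. The values $v_0,\dots,v_{s-1}$ are unchanged, and by (a) $v_s$ can be shifted arbitrarily. Start from constant curvature and proceed by induction on $s$.

(c) For $m\ge5$ the variety of isotropic planes is irreducible, so one example suffices. Put $r'=\min(r,\lfloor m/2\rfloor)$, and take null vectors $\xi_i,\eta_i$, $i\in\mathbb Z/r'$, with $\xi_i\cdot\eta_j=\delta_{ij}$ and all other products zero. The planes $\xi_i\wedge\eta_{i+1}$ are isotropic and span a non-degenerate space of dimension $2r'$. For $m=4$, two distinct planes span at least three dimensions.
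\end{proof}

The next lemma is Gilkey's argument \cite{GPS}, adapted to trace-free tensors. A combination of complete contractions can be evaluated in any dimension.

\begin{lemma}\label{LG}
Let $I$ be a linear combination of complete contractions, multilinear in arguments that are Weyl tensors, algebraic curvature tensors or vectors. Let $2M$ be the total number of indices, with $M\ge4$.

\emph{(a)} If $I$ vanishes in dimension $M$, it vanishes in every dimension.

\emph{(b)} If the arguments are $r=M/2$ Weyl or curvature tensors, and $I$ vanishes in dimension $2r-1$, then $I$ is a constant multiple of the polarization of $\mathcal L_r$.
\end{lemma}
\begin{proof}
Replace each Weyl argument by the Weyl part of a general curvature tensor. In the formula for the Weyl part, freeze the numerical coefficients at their values in the dimension where $I$ vanishes. The new expression $J$ vanishes in that dimension for all arguments. In every dimension it equals $I$ on trace-free ones.

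By the second fundamental theorem for the orthogonal group \cite{Weyl}, complete contractions of $2M$ indices satisfy no relation in dimension $M$. This proves (a). In dimension $M-1$ the relations are spanned by the determinants that antisymmetrize two complementary sets of $M$ indices. On curvature tensors such a determinant vanishes unless each set contains two indices of each factor. By the first Bianchi identity it is then a multiple of the polarization of $\mathcal L_r$.
\end{proof}

\section{Conditions for perfect fluids in higher-order gravity}
From now on $n\ge5$. We first show that a perfect Lagrangian can differ from its Ricci part only by a dust.

\begin{proposition}\label{Pdust}
If $L$ is perfect, then on every harmonic GRW space-time
\begin{equation}\label{dust}
E_{ab}(L')=\chi\,q^{-d}u_au_b ,
\end{equation}
where $\chi(k,v_0,v_1,\dots)$ is a polynomial invariant of the fibre, of weight $d$, which vanishes at $v=0$.
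\end{proposition}
\begin{proof}
Write $E(L')=\mu\,u\otimes u+p\,h$. Conservation gives $D_ip=0$ and $\dot\mu+dH(\mu+p)=0$. At a fixed time, $p$ is a smooth function of the derivatives of $q$, of $k$, and of finitely many $v_0,\dots,v_N$.

The tensor $v_{N+1}$ enters $D_ip$ only through the term $(\partial p/\partial v_N)\cdot(v_{N+1})_i$. By Lemma \ref{Ljets}(b), this term vanishes for all $v_{N+1}$. Taking $v_{N+1}=\xi^{N+1}\omega^2$ in the complexified identity gives $(\partial p/\partial v_N)\cdot\xi^N\omega^2=0$. By Lemma \ref{Ljets}(a), $p$ does not depend on $v_N$. Repeating the argument, $p$ equals its value at $v=0$, which is zero by Proposition \ref{PRW}.

Hence $\chi=q^d\mu$ is constant in time. It does not depend on the function $q$ either, because any two local scale factors can be joined into one after a time translation. So $\chi$ is a smooth invariant of the fibre, zero at $v=0$.

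The change $(q,g^*)\to(\lambda q,\lambda^{-2}g^*)$ leaves the space-time unchanged. Therefore $\chi(\lambda^2k,\lambda^2v_0,\lambda^3v_1,\dots)=\lambda^d\chi$ for $\lambda>0$. Differentiating $d$ times at $\lambda=0$ shows that $\chi$ is a polynomial of weight $d$.
\end{proof}

To determine $\chi$ we need a Ricci-flat version of Gilkey's characterization of the Euler density.

\begin{lemma}\label{LRF}
Let $n=2r+1$ with $r\ge3$, and let $\tau$ be a polynomial scalar invariant of weight $2r$. Suppose $\tau$ vanishes on all products $\mathbb R^{1,1}\times X$ with $X$ Ricci-flat. Then there is a constant $c$ such that $\tau=c\,\mathcal L_r$ on all Ricci-flat space-times.
\end{lemma}
\begin{proof}
On Ricci-flat space-times $\tau$ is an invariant polynomial in $v_0,v_1,\dots$ Assume it is non-zero, and let $\tau_l$ be its part of lowest degree $l$. Every $v_s$ has weight at least $2$, so $l\le r$. Also $l\ge2$, since $V_s$ has no invariant linear form.

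If $X$ has data $\varepsilon w$, the product has data $v=\varepsilon w+O(\varepsilon^2)$. Hence $\tau_l$ vanishes on tensors supported on $\mathbb R^{2r-1}$. By complexification and invariance, it vanishes on tensors supported on any non-degenerate subspace of dimension at most $2r-1$.

Suppose $l<r$. By Lemma \ref{Ljets}(c), $l$ generic isotropic planes lie in such a subspace. The polarization of $\tau_l$ then vanishes on all tuples $\xi_i^{s_i}\omega_i^2$, so $\tau_l=0$, a contradiction. Thus $l=r$, and by its weight $\tau$ is a polynomial of degree $r$ in $C$ alone. Lemma \ref{LG}(b) applies.
\end{proof}

\begin{proposition}\label{Pchi}
In \eqref{dust}, $\chi$ is a constant multiple of $|W^*|^2$ if $d=4$, and $\chi=0$ if $d\ge5$.
\end{proposition}
\begin{proof}
Invariance under $-1\in O(d)$ forces the weight to be even, so $\chi=0$ for odd $d$. For $d=4$, the only invariant of weight $4$ that vanishes at $v=0$ is $|W^*|^2$, up to a factor. Let $d=2r\ge6$.

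\emph{Step 1: reduction to a constant.} Put $L'_\lambda=L'(\lambda^2\Riem,\lambda^3\nabla\Riem,\dots)$. Rescaling the metric in \eqref{dust} gives $E(L'_\lambda)=\lambda^d\chi q^{-d}u\otimes u$. The $d$-th Taylor coefficient of $L'_\lambda$ at $\lambda=0$ is therefore a polynomial Lagrangian $L_d$, of weight $d$, which satisfies \eqref{dust} with the same $\chi$. Let $\tau=g^{ab}E_{ab}(L_d)$.

A Ricci-flat product $\mathbb R^{1,1}\times X$ is a harmonic GRW space-time with $q=1$. On it $E(L_d)=\chi\,u\otimes u$ must be boost invariant. Hence
\begin{equation}\label{chi0}
\chi=0\quad\text{on Ricci-flat fibres }\mathbb R\times X .
\end{equation}
By Lemma \ref{LRF}, $\tau=c\,\mathcal L_r$ on Ricci-flat space-times. These include all harmonic GRW space-times with $q=t$ and $k=-1$, where we obtain $\chi=-c\,\mathcal L_r(W^*)$. Both sides are polynomials of weight $d$, so this holds for all $k$. It remains to prove $c=0$.

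\emph{Step 2: reduction to three dimensions.} Let $(Z,g_Z)$ be a compact Ricci-flat manifold of dimension $d-2\ge4$ with Euler number $e(Z)\ne0$. A product of K3 surfaces and at most one quintic threefold will do \cite{Yau}. Consider
\[
g=g_3+e^{2\sigma}g_Z ,
\]
where $g_3$ is a three-dimensional Lorentzian metric and $\sigma$ is a function on that base. For any polynomial invariant $J$ of weight $d$, the warped product formulas give
\begin{equation}\label{KK}
\int_Z J\,e^{(d-2)\sigma}\,\mathrm{vol}_Z=\sum_j e^{(2j-2)\sigma}J_j ,
\end{equation}
where $J_j$ is a scalar built from $g_3$ and $d\sigma$ with $2j$ derivatives. The terms scale differently under constant shifts of $\sigma$, so they can be treated separately.

For $J=L_d$, the term $j=1$ is $\alpha R_3+\beta|d\sigma|^2+\beta'\Box\sigma$, where $R_3$ is the scalar curvature of $g_3$ and the coefficients are constants. Take $g_3=-dt^2+q^2(dz_1^2+dz_2^2)$ and $e^\sigma=\lambda q$, with arbitrary $q(t)$ and $\lambda>0$. This is a harmonic GRW space-time with fibre $\mathbb R^2\times Z$, so $E(L_d)=0$ by \eqref{chi0}. These configurations are therefore stationary for $\int\sqrt{-g_3}\,(\alpha R_3+\beta|d\sigma|^2)$. The equation for $\sigma$ gives $\beta=0$, and the equation for $g_3$ then gives $\alpha=0$.

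The term $j=1$ of the reduced action is thus a boundary term. The integral of $\tau$ over $Z$ is obtained from the reduced action by the conformal variation $\delta g_3=2\phi g_3$, $\delta\sigma=\phi$. Hence the term $j=1$ of \eqref{KK} for $J=\tau$ vanishes, for all $g_3$ and $\sigma$.

\emph{Step 3: a Kasner metric.} Take $g_3=-dt^2+t^{2a}(dz_1^2+dz_2^2)$ and $e^\sigma=\lambda t^b$, with
\[
2a+(d-2)b=2a^2+(d-2)b^2=1 .
\]
Then $g$ is Ricci-flat for all $\lambda>0$, so $\tau=c\,\mathcal L_r$. The term $j=1$ for $J=\mathcal L_r$ contains $r-1$ factors of the curvature of $Z$. They use up all $2r-2$ directions of $Z$ in the Kronecker delta, so the last factor is the curvature of $g_3$. By the Chern-Gauss-Bonnet theorem, this term is a non-zero multiple of $e(Z)R_3$.

Now $R_3=2a(3a-2)/t^2$, and $a$ is a real root of $2da^2-4a-(d-3)=0$. For $d\ne3$ neither $0$ nor $2/3$ is a root. So $R_3\ne0$, and Step 2 gives $c=0$.
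\end{proof}

\begin{theorem}\label{T2}
Let $n\ge5$. A Lagrangian $L$ of any derivative order is perfect if and only if, on every harmonic GRW space-time,
\[
E_{ab}(L)=E_{ab}(L^{\Ric})+c\,C^2u_au_b ,
\]
with a constant $c$ that is zero unless $n=5$. For $n=5$ every value of $c$ occurs.
\end{theorem}
\begin{proof}
Necessity follows from Propositions \ref{Pdust} and \ref{Pchi}. Sufficiency follows from Theorem \ref{T1}. The last assertion is Example \ref{EGB}.
\end{proof}

\section{The case of $f(\mathrm{Riemann})$ gravity}
Let $L=L(\Riem)$ be perfect. Denote by $\mathcal S$ the set of curvature tensors that have the form \eqref{curv} in some orthonormal frame. Write $\mathcal R_{ij}=-R_{0i0j}$ and $\mathcal K_{ijkl}=R_{ijkl}$. The tensor \eqref{curv} is invariant under $e_0\to-e_0$, so the derivative of $L'$ along $R_{0ijk}$ vanishes on $\mathcal S$. There we can write
\[
\delta L'=Q\cdot\delta\mathcal R+P\cdot\delta\mathcal K ,
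\]
where $Q$ is a symmetric matrix and $P$ is a spatial curvature tensor. Both are smooth $O(d)$-equivariant functions of $(x,y,W)$. As in Proposition \ref{PRW}, $L'$, $Q$ and $P$ vanish at $W=0$.

For symmetric matrices $A,B$ define the curvature tensor
\[
(AB)_{ijkl}=\tfrac12(A_{ik}B_{jl}+B_{ik}A_{jl}-A_{il}B_{jk}-B_{il}A_{jk}).
\]
Then $\mathcal K=W+y\,h^2$ on $\mathcal S$. Square brackets around a product denote contraction with $\delta^{i_1\dots i_d}_{j_1\dots j_d}$. A matrix fills one column of the delta, and a curvature tensor $X$ fills two columns as $\frac12X^{jj'}{}_{ii'}$. Inside a bracket, $AB$ may thus be read as one curvature tensor or as two matrices. Define scalars $\Lambda_j$, for $2j\le d$, and symmetric matrices $G_j$, for $2j<d$, by
\[
\Lambda_j=\frac{[W^jh^{d-2j}]}{j!},\qquad G_j\cdot\gamma=\frac{[\gamma\,W^jh^{d-2j-1}]}{j!}.
\]
Then $\tr G_j=\Lambda_j$, $\Lambda_1=0$ and $G_1=0$. For $j\ge2$, $\Lambda_j$ is not identically zero. Indeed its polarization on $\omega_1^2,\dots,\omega_j^2$ is a non-zero multiple of $|\omega_1\wedge\dots\wedge\omega_j|^2$, which is non-zero for the planes in the proof of Lemma \ref{Ljets}(c).

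Vary the spatial metric in $g=-dt^2+h$, and put $\gamma=h^{-1}\delta h$. With $K=\frac12h^{-1}\dot h$, the Riccati and Gauss equations for the mixed components are $\mathcal R=\dot K+K\circ K$ and $\mathcal K=\Riem(h)+KK$. At a harmonic GRW metric $\delta K=\frac12\dot\gamma$, and
\begin{equation}\label{var}
\begin{split}
\delta\mathcal R&=\tfrac12\ddot\gamma+H\dot\gamma,\\
\delta\mathcal K&=H\dot\gamma h-(y-H^2)\gamma h-\tfrac12\gamma\ast W-2D_{[k}D^{[i}\gamma^{j]}{}_{l]},
\end{split}
\end{equation}
where $(\gamma\ast W)^{ij}{}_{kl}=\gamma^i_mW^{mj}{}_{kl}+\gamma^j_mW^{im}{}_{kl}$. By Proposition \ref{Pdust}, $E_{ij}(L')=0$, so $\int\sqrt h\,L'$ is stationary under all such variations.

The next lemma is an analogue of Lovelock's theorem \cite{Lov} in which only Einstein metrics are tested.

\begin{lemma}\label{LP}
There are smooth functions $\ell_j(x,y)$, $2\le j\le d/2$, such that
\[
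P\cdot X=\sum_j\ell_j\frac{[X\,W^{j-1}h^{d-2j}]}{(j-1)!},\qquad L'=\sum_j\ell_j\Lambda_j\quad\text{on }\mathcal S .
\]
With $\ell_j=0$ for $2j>d$, they satisfy $\partial_y\ell_j=\ell_{j+1}$.
\end{lemma}
\begin{proof}
Fix $x,y$, and let $P^{(r)}$ be the $r$-th derivative of $P$ in $W$. By \eqref{var}, spatial derivatives of $W$ enter $E_{ij}(L')\zeta^i\zeta^j$ only through a non-zero multiple of
\[
\zeta^i\zeta^jD^kD^lP_{iklj}=\zeta^i\zeta^j\big\{P^{(1)}(D^kD^lW)+P^{(2)}(D^kW,D^lW)\big\}_{iklj}.
\]
At given $W$, the tensors $v_1$ and $v_2$ are free. So the part linear in $v_2$ and the part quadratic in $v_1$ vanish separately. Complexify, polarize and insert plane-wave tensors. For vectors $\xi_a$ in the isotropic planes $\omega_a$ we get
\[
P^{(1)}(\omega_1^2)(\zeta,\xi_1,\xi_1,\zeta)=0,\qquad P^{(2)}(\omega_1^2,\omega_2^2)(\zeta,\xi_1,\xi_2,\zeta)=0 .
\]
These identities hold at every $W$ and may be differentiated. Hence $\mathcal T=P^{(r)}(\omega_1^2,\dots,\omega_r^2)$ satisfies $\mathcal T(\zeta,\xi,\xi,\zeta)=0$ for every $\xi$ in the span $U$ of the $r$ planes.

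If $U$ has codimension at most one, every two-plane meets $U$, so $\mathcal T=0$. By Lemma \ref{Ljets}(a,c), $P^{(r)}=0$ whenever $r\ge2$ and $2r+1\ge d$. Thus $P$ is a polynomial in $W$ whose terms have degrees $r$ with $1\le r\le(d-2)/2$.

Consider the term of degree $r$. The same argument in a subspace of dimension $2r+1$ shows that its contraction with $X$ vanishes when $W$ and $X$ are supported there. For $r=1$ this is automatic, since there are no Weyl tensors in dimension three. Lemma \ref{LG}(b), with $r+1$ arguments, gives the form of $P$.

Integration in $W$ from $W=0$ gives $L'$. Finally $\partial_yL'=P\cdot h^2=\sum_j\ell_{j+1}\Lambda_j$.
\end{proof}

\begin{lemma}\label{LODE}
Put $e_j=d-2j$ and $\mathcal D=W\cdot\partial_W$, and let all sums run over $2\le j<d/2$. Then $Q$ does not depend on $x$, and $\ell_j=A_j(y)+xB_j(y)$. For $2\le j<d/2$,
\begin{equation}\label{ode}
yA_j'=\tfrac12e_jA_j,\qquad A_j''=0,\qquad yB_j'-\tfrac12(e_j-1)B_j=-A_j'/e_j .
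\end{equation}
Moreover
\begin{equation}\label{Qeq}
(\tfrac d2-1)Q+(x-y)Q_y-\mathcal DQ=\sum\big(yB_j'-\tfrac12e_jB_j+\ell_{j+1}\big)G_j .
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{LP} and the Bianchi identity for $W$, the last term of \eqref{var} contributes a divergence. Letting $\gamma$ act on all upper indices of the Kronecker delta gives
\[
\frac{[(\gamma\ast W)W^{j-1}h^{d-2j}]}{(j-1)!}=\Lambda_j\tr\gamma-e_j\,G_j\cdot\gamma ,
\]
with no last term when $2j=d$. The term in $\tr\gamma$ cancels against the variation of $\sqrt h$. Therefore, up to a divergence, $\delta(\sqrt h\,L')/\sqrt h$ equals
\[
Q\cdot(\tfrac12\ddot\gamma+H\dot\gamma)+\sum\Big\{H\ell_{j+1}G_j\cdot\dot\gamma+\big(\tfrac12e_j\ell_j-(y-H^2)\ell_{j+1}\big)G_j\cdot\gamma\Big\}.
\]
Integrate by parts in $t$ and use \eqref{evol}. The equation $E_{ij}(L')=0$ becomes
\[
q^{-d}\frac{d}{dt}\Big[q^d\big(\tfrac12\dot xQ_x+H\Pi\big)\Big]+\sum\big(\tfrac12e_j\ell_j-(y-H^2)\ell_{j+1}\big)G_j=0,
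\]
where
\[
\Pi=(\tfrac d2-1)Q+(x-y)Q_y-\mathcal DQ-\sum\ell_{j+1}G_j .
\]

The quantities $x,\dot x,\ddot x,H,y,W$ take independent values. The coefficient of $\ddot x$ gives $Q_x=0$, and then that of $H\dot x$ gives $\Pi_x=0$. Since $\partial_xL'=\tr Q$, each $\ell_j$ is affine in $x$. The terms without $H$, and the coefficient of $H^2$, give
\begin{gather*}
x\Pi+\sum(\tfrac12e_j\ell_j-y\ell_{j+1})G_j=0,\\
(d-1)\Pi+2(x-y)\Pi_y-2\mathcal D\Pi+\sum\ell_{j+1}G_j=0 .
\end{gather*}
The $G_j$ are non-zero and have different degrees. The first equation thus gives $yA_j'=\frac12e_jA_j$ and $\Pi=\sum\pi_jG_j$, with $\pi_j=yB_j'-\frac12e_jB_j$. This proves \eqref{Qeq}. The second gives
\[
2\pi_j'+B_j'=0,\qquad (e_j-1)\pi_j-2y\pi_j'+A_j'=0 .
\]
Eliminating $\pi_j'$ yields the last equation in \eqref{ode}. The relation $2\pi_j'+B_j'=0$ says that its left side is constant, so $A_j''=0$.
\end{proof}

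\begin{theorem}\label{T3}
Let $n\ge5$. A Lagrangian $L(\Riem)$ is perfect if and only if
\[
L=F(\Ric)+c\,\mathcal E+N,\qquad
\mathcal E=\begin{cases}\mathcal G,& n=5,\\ \mathcal L_{n/2},& n\text{ even},\\ 0,& n\ge7\text{ odd},\end{cases}
\]
where $c$ is a constant, and $N$ vanishes on $\mathcal S$ together with its first derivatives.
\end{theorem}
\begin{proof}
$F$ and $\mathcal E$ are perfect, by Theorem \ref{T1} and Example \ref{EGB}. The first variation of $\sqrt{-g}\,N$ vanishes pointwise on harmonic GRW space-times. This proves sufficiency.

For necessity we show that $Q$ and all the $\ell_j$ vanish after a multiple of $\mathcal E$ is subtracted from $L$. Then $N=L'$ has the required property. A smooth solution of $yB'=\nu B$ on $\mathbb R$ is a multiple of $y^\nu$ if $\nu$ is a non-negative integer, and is zero otherwise. By \eqref{ode}, $A_j=0$ unless $e_j=2$, and in that case $A_j=ay$ for a constant $a$.

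Note also that if the right side of \eqref{Qeq} is zero, then its coefficient of $x$ gives $Q_y=0$. So
\begin{equation}\label{hom}
Q=Q(W)\ \text{is smooth and homogeneous of degree }d/2-1 .
\end{equation}

\emph{Case $d$ odd.} Here $\ell_j=b_j\,x\,y^{(e_j-1)/2}$. For the Euler density, the coefficient with $j=(d-1)/2$ is non-zero. Subtract a multiple of $\mathcal E$ so that this coefficient vanishes. Then $\partial_y\ell_j=\ell_{j+1}$ forces all $b_j=0$, by descending induction. Now \eqref{hom} holds with a non-integer degree, so $Q=0$.

\emph{Case $d=4$.} The sums are empty, so $Q$ is linear in $W$ by \eqref{hom}. No non-zero symmetric matrix depends linearly and equivariantly on a Weyl tensor, so $Q=0$. Then $\partial_x\ell_2=\partial_y\ell_2=0$, and the constant $\ell_2$ is removed by subtracting a multiple of $\mathcal G$.

\emph{Case $d=2r\ge6$.} Equations \eqref{ode} and $\partial_y\ell_j=\ell_{j+1}$ give
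\[
\ell_j=0\quad(j\le r-2),\qquad \ell_{r-1}=a(x+y),\qquad \ell_r=a .
\]
If $r\ge4$, then $\ell_{r-1}=\partial_y\ell_{r-2}=0$, so $a=0$. If $r=3$, the right side of \eqref{Qeq} is $(-a+a)G_2=0$. In both cases $Q$ is a homogeneous polynomial in $W$ of degree $r-1$.

Take $x=y=0$ and a unit spatial vector $\nu$. Let $W$ and a vector $\zeta$ be supported on the spatial hyperplane $\nu^\perp$. The curvature tensor is then invariant under boosts in the plane of $u$ and $\nu$, and so is the derivative of $L'$. The form induced on this plane by contracting the derivative twice with $\zeta$ is therefore proportional to the metric. In our normalization this reads
\[
\tfrac12Q(\zeta,\zeta)=P\cdot\big((\zeta\otimes\zeta)(\nu\otimes\nu)\big)=a\,G_{r-1}(\zeta,\zeta).
\]
So $(Q-2aG_{r-1})(\zeta,\zeta)$ vanishes in dimension $d-1$. It has $2(d-1)$ indices, and Lemma \ref{LG}(a) gives $Q=2aG_{r-1}$. Taking the trace,
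\[
2a\Lambda_{r-1}=\tr Q=\partial_xL'=a\Lambda_{r-1}.
\]
Hence $a=0$, and $Q$ and all the $\ell_j$ vanish.
\end{proof}

The terms $N$ do not contribute to the field equations on these space-times. An example is $C^{abcd}R_{ac}R_{bd}$. On $\mathcal S$ we have $C^{abcd}R_{ac}=0$, and $R_{ac}R_{bd}$ has no Weyl part.

\section{GRW space-times in quadratic, Gauss-Bonnet and Lovelock gravity}
For quadratic gravity, \cite{CMM1} assumes conformal flatness. Take
\[
L=R-2\Lambda+\alpha R^2+\beta R_{ab}R^{ab}+\varepsilon\,\mathcal G ,
\]
so that $L'=\varepsilon C^2$. By \eqref{EC2}, a given harmonic GRW space-time is a perfect fluid if and only if $\varepsilon W_{iklm}W_j{}^{klm}$ is proportional to $\delta_{ij}$. This is the condition found by Dotti and Gleiser for black-hole horizons \cite{DG}. Conformal flatness can therefore be replaced by harmonicity exactly when $\varepsilon=0$ or $n\le5$. For $n\ge6$ and $\varepsilon\ne0$, the Einstein fibre $S^2\times S^{n-3}$ violates the condition.

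\begin{corollary}
Let $n\ge5$.

\emph{(a)} $f(R,\mathcal G)$ is perfect if and only if $f=f_0(R)+c\,\mathcal G$, with $c=0$ when $n\ge6$.

\emph{(b)} A Lovelock Lagrangian $\sum_jc_j\mathcal L_j$ is perfect if and only if $n=5$, or $c_j=0$ for all $j$ with $2\le j<n/2$.
\end{corollary}
\begin{proof}
Sufficiency is clear in both parts.

(a) On $\mathcal S$ we have $\mathcal G=\mathcal G^{\Ric}(x,y)+|W|^2$, and the derivative of $f(R,\mathcal G)$ along $\mathcal R_{ij}$ is a multiple of $\delta_{ij}$. The same is true of the derivative of $F(\Ric)$. For the Euler density at $x=y=0$, this derivative is a non-zero multiple of $G_{(d-1)/2}$, which has rank one for generic $W$ supported on a hyperplane. So the Euler density does not occur in Theorem \ref{T3}. Hence
\[
f(R,\mathcal G^{\Ric}+w)-f(R,\mathcal G^{\Ric})=cw\qquad\text{for all }w\ge0,
\]
with $c=0$ for $n\ge6$. At fixed $R$, $\mathcal G^{\Ric}$ is a constant minus a positive multiple of $(x-y)^2$, so it is unbounded below. Thus $f_{\mathcal G}=c$ everywhere.

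(b) Let $n\ge6$. At $x=y=0$, the terms $F$, $\mathcal E$ and $N$ of Theorem \ref{T3} do not depend on $W$. The $\mathcal L_j$ with $2\le j<n/2$ are there non-zero polynomials in $W$ of different degrees, so their coefficients vanish.
\end{proof}

\section{Conclusions and outlooks}
The perfect-fluid property of harmonic GRW space-times belongs to all theories built from the Ricci tensor and its derivatives. For $n\ge6$, any theory with this property has the same Friedmann equations for all Einstein fibres with a given $k$. In five dimensions the Weyl curvature of the fibre may also appear, but only as a dust with density proportional to $|W^*|^2/q^4$, which is in general inhomogeneous. For $f(\mathrm{Riemann})$ gravity, Theorem \ref{T3} reduces the property to an algebraic test on the Lagrangian and its first derivatives.

For Lagrangians containing derivatives of the Weyl tensor, Theorem \ref{T2} determines the field equations on these space-times, but we have not obtained a normal form for the Lagrangian itself. The converse theorems also leave out parity-odd Lagrangians and those that are not smooth for all values of the curvature.

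\end{document}
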